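\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{ran}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title[Bifurcation type and bistability of a moving cell]{Bifurcation type and bistability in a 2D free boundary model of a moving cell with nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 2D free boundary model of a crawling cell with nonlinear myosin diffusion due to Berlyand, Krupchytskyi and Laux. They derived a formula for the curvature of the branch of traveling waves under non-resonance and non-degeneracy hypotheses, found numerically that it changes sign, and asked for a proof of bistability.

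We show that neither hypothesis is needed at the onset of motion, and we write the curvature as a sum of three terms whose coefficients have fixed signs. This proves the change of bifurcation type in the van der Waals model. It also shows that the type can change for linear diffusion. Next we determine the nonlinear stability of the resting cell and of slow waves under perturbations without symmetry.

Finally, we prove that a stable resting cell and a stable traveling wave can coexist. For all admissible mechanical parameters this happens for a suitable diffusion law. At large ratio of viscosity to friction it happens for every van der Waals law that is strictly subcritical in the limit.

\medskip
\noindent\textbf{Mathematical Subject Classification (MSC20)}: 35B32; 35B35; 35R35; 92C17.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Motivation and context}

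A keratocyte on a substrate either rests or moves with nearly constant shape and speed. Recho, Putelat and Truskinovsky \cite{RPT} described the passage between these states by a 1D Keller--Segel system with free boundary, in which myosin drives the flow that transports it. Traveling waves branch off the resting state in a pitchfork bifurcation. If the pitchfork is supercritical, the speed grows continuously from zero. If it is subcritical, one expects a jump in speed and a range of parameters in which both states are stable. Such \emph{bistability} was found numerically in 1D, for nonlinear contractility in \cite{RPT} and for van der Waals diffusion in \cite{DZS}.

\medskip

Our starting point is the work of Berlyand, Krupchytskyi and Laux \cite{BKL} on a 2D model with a general diffusion coefficient $D(m)$. Under a non-resonance and a non-degeneracy hypothesis, their main theorem gives the curvature $K_2$ of the bifurcating branch in the form
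\begin{equation}\label{eq:BKL}
K_2=A_1\frac{D''}{D^2}+A_2\frac{(D')^2}{D^3}+A_3\frac{D'}{D^2}+A_4\frac1D ,
\end{equation}
with $D$ evaluated at the resting density. The signs of the $A_i$ are not established there. The change of type for the van der Waals law is obtained numerically, and bistability is left as an open question.

\medskip

We briefly recall what is known about stability. For linear diffusion in 2D, Rybalko and Berlyand \cite{RB} and Safsten, Rybalko and Berlyand \cite{SRB} derived an asymptotic formula for the eigenvalue that decides the stability of slow waves; its sign was evaluated numerically. Berlyand, Safsten and Truskinovsky \cite{BST} proved nonlinear stability in the 1D model with fixed length and linear diffusion. Chelly and Recho \cite{CR} exploited the variational structure of the 1D model at vanishing friction. To our knowledge, bistability has not been proved in these models.

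\medskip

In this work we remove the two hypotheses of \cite{BKL} at the onset of motion, prove the change of bifurcation type without numerical computation, and establish bistability.

\subsection{Formulation of the problem}

The unknowns in the model of \cite{BKL} are a domain $\Omega(t)\subset\R^2$, the stress $\sigma$ and the myosin density $m$. They satisfy
\begin{equation}\label{eq:model}
\begin{aligned}
&Z\Delta\sigma=\sigma-Pm,\qquad \p_tm=\dv\bigl(D(m)\nabla m-Km\nabla\sigma\bigr)&&\text{in }\Omega(t),\\
&\p_\nu m=0,\qquad \sigma=1-|\Omega(t)|-\gamma H,\qquad V_\nu=K\p_\nu\sigma&&\text{on }\p\Omega(t),
\end{aligned}
\end{equation}
and $\int_{\Omega(t)}m=1$. Here $H$ is the curvature, $V_\nu$ is the normal velocity, $P,Z,\gamma>0$, and the Peclet number $K>0$ is the bifurcation parameter.

The \emph{resting state} is the disk of radius $R_0$ with density $m_0=1/(\pi R_0^2)$, where $R_0$ is the largest zero of the strictly concave function
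\begin{equation}\label{eq:R0}
R\mapsto 1-\pi R^2-\frac\gamma R-\frac P{\pi R^2},\qquad R>0.
\end{equation}
We call the parameters \emph{admissible} if this zero exists and is simple. This means $0<P<P_{\max}(\gamma)$, where $P_{\max}$ is the contractility beyond which the resting state ceases to exist. The parameter $Z$ is arbitrary.

Put $D_0=D(m_0)$, $d(n)=D(m_0n)/D_0$, and
\begin{gather*}
z=\frac{R_0^2}Z,\qquad \lambda=\frac{KPm_0}{D_0},\qquad \ell=z\lambda=\frac{KP}{\pi ZD_0},\qquad s=\ell-z,\\
\kappa=\frac{\pi R_0^2}{Pm_0},\qquad \tau=\frac\gamma{R_0Pm_0},\qquad \Lambda=2\kappa-\tau-2 .
\end{gather*}
The derivative of \eqref{eq:R0} at $R_0$ is $-Pm_0\Lambda/R_0$, so $\Lambda>0$ for admissible parameters. Then $2\pi R_0^2>\gamma/R_0+Pm_0=1-\pi R_0^2>0$, that is,
\begin{equation}\label{eq:m0}
1<m_0<3 .
\end{equation}
We measure length in units of $R_0$ and time in units of $R_0^2/D_0$, so that a speed $V$ becomes $v=VR_0/D_0$. For $n=m/m_0$ and $\psi=\sigma/(Pm_0)$ we obtain
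\begin{equation}\label{eq:scaled}
\begin{aligned}
&\Delta\psi=z(\psi-n),\qquad \p_tn=\dv\bigl(d(n)\nabla n-\lambda n\nabla\psi\bigr)&&\text{in }\Omega,\\
&\p_\nu n=0,\quad \psi=1-\kappa\Bigl(\frac{|\Omega|}\pi-1\Bigr)-\tau(H-1),\quad V_\nu=\lambda\p_\nu\psi&&\text{on }\p\Omega,
\end{aligned}
\end{equation}
with $\int_\Omega n=\pi$. The resting state is now the unit disk $B$ with $n=\psi=1$.

We use coordinates $(x,y)=(r\cos\theta,r\sin\theta)$. For functions of position, \emph{even} and \emph{odd} refer to $y\mapsto-y$. We write
\[
\Delta_k=\p_r^2+\frac1r\p_r-\frac{k^2}{r^2},\qquad \av f=\int_0^1f(r)\,r\,dr,
\]
and all radial profiles are regular at $r=0$. The linearized boundary condition for $\psi$ on $\{r=1+\rho(\theta)\}$ is $\psi-1=-\mathcal B\rho$. Here $\mathcal B$ multiplies the Fourier mode $0$ by $\Lambda+2$ and the mode $k\geq1$ by $\tau(k^2-1)$.

\subsection{Main results}

Let $j=1.841\ldots$ be the first positive zero of $J_1'$, so that $j^2$ is the first positive Neumann eigenvalue of $B$. Let $j_{k,l}$ be the positive zeros of $J_k$. For $s<j_{k,1}^2$ put $y_k(s)=\sqrt s\,J_k(\sqrt s)/J_{k+1}(\sqrt s)$. By \cite[\S15.41]{Wat},
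\begin{equation}\label{eq:yk}
\frac1{y_k(s)}=\sum_{l\geq1}\frac2{j_{k,l}^2-s}.
\end{equation}
Hence $y_k$ is positive, $y_k'<0$, and $y_k$ increases with $k$. Moreover $y_1(0)=4$ and $y_1(j^2)=j^2$. Therefore
\begin{equation}\label{eq:crit}
z+s=y_1(s)
\end{equation}
has exactly one root $s_0\in(-z,j^2)$. We denote the corresponding parameter values by $\ell_0$, $\lambda_0$ and $K_0$. For $s\ne0$, \eqref{eq:crit} is the transcendental equation of \cite{BKL} with $\alpha^2=s$. We allow $s_0\leq0$, which occurs for $z\geq4$.

\begin{proposition}[Existence and bifurcation of traveling waves]\label{prop:ex}
Let $P,Z,\gamma$ be admissible and let $D$ be positive and $C^4$ near $m_0$. Then \eqref{eq:model} has a $C^3$ family of even traveling waves with velocity $Ve_1$, $|V|$ small, which bifurcates from the resting state, and
\[
K(V)=K(-V)=K_0+K_2V^2+o(V^2).
\]
Up to shifts, this family and the resting state are the only even traveling waves near the bifurcation point.
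\end{proposition}

At the critical values $(\lambda,\ell,s)=(\lambda_0,\ell_0,s_0)$, define $Y,p_0,p_2$ on $[0,1]$ by
\begin{equation}\label{eq:profiles}
\begin{gathered}
(-\Delta_1-s)Y=zr,\qquad (-\Delta_2-s)p_2=\frac\ell4Y^2,\\
(-\Delta_0-s)p_0=\frac\ell4\bigl(Y^2-2\av{Y^2}\bigr),\qquad \av{p_0}=0,
\end{gathered}
\end{equation}
with zero derivatives at $r=1$. Put $W=r+(\lambda-1)Y$, $N=\av{YW}$ and $M=\av{W^2}$. These objects depend only on $z$. The diffusion law enters through
\[
b=1-\frac{m_0D'(m_0)}{D_0},\qquad c=2b+\frac{m_0^2D''(m_0)}{D_0}.
\]

\begin{theorem}[Bifurcation type]\label{th:K2}
Under the assumptions of Proposition~\ref{prop:ex},
\begin{equation}\label{eq:K2}
K_2=\frac{R_0^2}{Pm_0D_0}\bigl(C_1c+C_2b-C_3b^2\bigr),
\end{equation}
where
\begin{align*}
C_1&=\frac{\lambda\av{Y^3W}}{8N},\qquad
C_2=\frac1{\lambda N}\Bigl(\frac{2Mp_0(1)}\Lambda+\frac{(M+\lambda/z)\,p_2(1)}{3\tau}\Bigr),\\
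C_3&=\frac\lambda N\Bigl(\av{YW(p_0+\tfrac12p_2)}+\tfrac38\av{Y^3W}-\tfrac12\av{Y^2}N\Bigr)+\frac{2p_0(1)}\Lambda .
\end{align*}
For all admissible parameters, $C_2>0$ and $C_3>C_1>0$. As $Z\to\infty$ with $P,\gamma$ fixed, $C_2/C_1\to0$ and $C_3/C_1\to\varrho$, where $\varrho$ is a universal constant with $\frac43\leq\varrho<2$.
\end{theorem}

In particular, in \eqref{eq:BKL} the coefficient of $D''$ is always positive and that of $(D')^2$ is always negative. We first apply the theorem to the van der Waals law
\begin{equation}\label{eq:vdW}
D(m)=\frac{m_\infty^2}{(m_\infty-m)^2}-e_Am,\qquad 0\leq e_A<e_A^{\rm crit}=\frac{27}{4m_\infty}.
\end{equation}

\begin{corollary}[Change of type in the van der Waals model]\label{cor:vdW}
Let $P,Z,\gamma$ be admissible, let $D$ be given by \eqref{eq:vdW}, and let $q=m_0/m_\infty<\frac13$. Put
\[
b_0=\frac{1-3q}{(1-q)^3},\quad c_0=\frac{2(1-4q+6q^2)}{(1-q)^4},\quad
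e_A^*=\frac1{m_0}\Bigl(\frac1{(1-q)^2}-\frac{C_3b_0^2}{C_1c_0+C_2b_0}\Bigr).
\]
The bifurcation is supercritical for $e_A<e_A^*$ and subcritical for $e_A>e_A^*$. Moreover:
\begin{enumerate}
\item[(i)] For every $Z$, we have $0<e_A^*<e_A^{\rm crit}$ if $q$ is close enough to $\frac13$.
\item[(ii)] If $q\geq\frac1{10}$, then $e_A^\infty=\lim_{Z\to\infty}e_A^*$ lies in $(0,e_A^{\rm crit})$.
\end{enumerate}
\end{corollary}

By \eqref{eq:m0}, case (ii) covers the value $m_\infty=10$ used in \cite{BKL}, for all admissible $P$ and $\gamma$. The next corollary shows that the supercritical behavior reported for linear diffusion in \cite{RB,BKL} does not extend to all parameters.

\begin{corollary}[Linear diffusion]\label{cor:lin}
Let $D\equiv1$. For fixed admissible $P,\gamma$, the bifurcation is supercritical if $Z$ is large. For fixed $Z$ and $\gamma$, it is subcritical if the admissible value $P$ is close to $P_{\max}(\gamma)$.
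\end{corollary}

We turn to the dynamics. Perturbations have total myosin mass one and need not be symmetric. They are measured in the space $X$ of Section~\ref{sec:fixed}, which controls the density in $H^2$ and the boundary in $H^3$, modulo translations. A resting or traveling state is \emph{stable} if every solution that starts close enough to it is global, stays close to the set of its rotated copies, and converges to one of them. It is \emph{unstable} if solutions starting arbitrarily close to it can leave a fixed neighborhood of that set.

\begin{theorem}[Nonlinear stability]\label{th:stab}
Let $P,Z,\gamma$ be admissible and let $D$ be positive and smooth near $m_0$.
\begin{enumerate}
\item[(i)] The resting state is stable for all $K<K_0$ and unstable for all $K>K_0$.
\item[(ii)] There is $V_0>0$ such that, for $0<V<V_0$, the wave of Proposition~\ref{prop:ex} is stable if $K'(V)>0$ and unstable if $K'(V)<0$.
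\end{enumerate}
\end{theorem}

Thus $K_0$ is the onset of motion. At any later root of the transcendental equation the resting state is already unstable. We call \eqref{eq:model} \emph{bistable} if the resting state and a traveling wave of nonzero speed are both stable.

\begin{theorem}[Bistability]\label{th:bi}
Let $P,\gamma$ be admissible.
\begin{enumerate}
\item[(i)] For every $Z>0$ there are a positive smooth $D$ and an open interval of values of $K$ for which \eqref{eq:model} is bistable.
\item[(ii)] Let $D$ be positive and real analytic on $[0,m_\infty)$, where $m_0<m_\infty<\infty$. Assume that $\int_0^{m_\infty}D=\infty$ and $c<\varrho b^2$. Then there is $\ell_*\in[0,j^2)$ with the following property. For every compact $I\subset(\ell_*,\infty)$ there are $Z_I,V_I>0$ such that \eqref{eq:model} has a stable traveling wave of speed at least $V_I$ whenever $Z\geq Z_I$ and $KP/(\pi ZD_0)\in I$.

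Consequently there is $\delta_0>0$ such that, for all large $Z$, \eqref{eq:model} is bistable for every $K\in[(1-\delta_0)K_0,K_0)$.
\end{enumerate}
Part (ii) applies to \eqref{eq:vdW} with $m_\infty=10$ for every $e_A\in(e_A^\infty,e_A^{\rm crit})$.
\end{theorem}

\begin{remark}
The waves in (ii) need not be slow, and $e_A$ need not be close to $e_A^\infty$. Our proof does not give an explicit $Z_I$. We do not prove that a subcritical van der Waals law is bistable at every $Z$.
\end{remark}

\subsection{Ideas of the proofs}

For a traveling wave the myosin equation can be integrated, as was done for linear diffusion in \cite{RB}. This leaves one semilinear equation. We expand it to third order and, following \cite{BKL}, extract $K_2$ with a Bessel test function. In this formulation the maximum principle gives the sign of every profile. The bound $\varrho<2$ comes from an identity of Kazdan--Warner type \cite{KW}.

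For the dynamics we parametrize the cell by a conformal map, as in Hele-Shaw theory \cite{GV}. The equations are not conformally invariant, but the Neumann condition is. We therefore obtain a quasilinear parabolic equation on a fixed linear space. A quadratic form excludes all instabilities of the resting state outside the first Fourier mode. Theorem~\ref{th:stab}(ii) is then an exchange of stability in the spirit of \cite{CR73}.

As $Z\to\infty$, the system reduces to a gradient flow on the disk; compare \cite{CR} in 1D. In the subcritical case its energy has nonconstant global minimizers below the threshold. These minimizers might be degenerate. A nodal argument shows that, apart from rotation, they have at most one degenerate direction, and that they are isolated. A sign change of a scalar function then yields a stable wave for finite $Z$.

\section{Proof of Theorem \ref{th:K2}: Bifurcation type}\label{sec:K2}

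Let $h(n)=\int_1^nd(t)\,dt/t$ and $G=h^{-1}$. Since $h'(1)=1$, $h''(1)=-b$ and $h'''(1)=c$,
\[
G(u)=1+u+\frac b2u^2+\frac{3b^2-c}6u^3+O(u^4).
\]
For a wave with velocity $ve_1$, the function $w=h(n)-\lambda\psi+vx$ satisfies $\dv(n\nabla w)=0$ and $\p_\nu w=0$. Hence it is constant. With $u=h(n)$ we can thus write $\lambda(\psi-1)=u+vx+\beta$ for some $\beta\in\R$. Traveling waves correspond exactly to solutions of
\begin{align}
&\Delta u=z(u+vx+\beta)-\ell\,(G(u)-1)\ \text{ in }\Omega,\qquad \p_\nu u=0,\qquad \int_\Omega G(u)=\pi,\label{eq:tw1}\\
&u+vx+\beta=-\lambda\bigl[\kappa(|\Omega|/\pi-1)+\tau(H-1)\bigr]\ \text{ on }\p\Omega=\{r=1+\rho(\theta)\}.\label{eq:tw2}
\end{align}
We remove shifts by requiring that $\rho$ have no first Fourier mode. Proposition~\ref{prop:ex} allows us to expand
\[
(u,\rho,\beta)=\sum_{i=1}^3v^i(u_i,\rho_i,\beta_i)+o(v^3),\qquad \lambda(v)=\lambda_0+\lambda_2v^2+o(v^3).
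\]
In the rest of this section we drop the index $0$ from $\lambda_0,\ell_0,s_0$. The following three lemmas are proved in Appendix~\ref{app:exp}.

\begin{lemma}[First-order expansion]\label{lem:1}
We have $u_1=-Y\cos\theta$, $\rho_1=0$ and $\beta_1=0$. Moreover $Y(1)=W'(1)=1$, $W(1)=\lambda$, $\Delta_1W+sW=0$, and
\begin{equation}\label{eq:ids}
\av{rW}=1/z,\qquad 2zM=z\lambda^2-\lambda-1 .
\end{equation}
On $(0,1)$ the functions $Y,Y',W,W'$ and $\lambda Y-W=Y-r$ are positive.
\end{lemma}

\begin{lemma}[Second-order expansion]\label{lem:2}
We have $u_2=\bar u_2+b(p_0+p_2\cos2\theta)$ and $\rho_2=\rho_{20}+\rho_{22}\cos2\theta$, where
\[
\rho_{20}=-\frac{bp_0(1)}{\lambda\Lambda},\qquad \rho_{22}=-\frac{bp_2(1)}{3\lambda\tau},\qquad \bar u_2=-\frac b2\av{Y^2}-2\rho_{20}.
\]
On $(0,1)$ the functions $p_2,p_2',p_0'$ are positive. In particular $p_0(1),p_2(1)>0$.
\end{lemma}

\begin{lemma}[Third-order expansion]\label{lem:3}
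We have
\begin{multline*}
zN\lambda_2=-2zM\rho_{20}-(zM+\lambda)\rho_{22}\\
-\ell\Bigl(b\bar u_2N+b^2\av{YW(p_0+\tfrac12p_2)}+\frac{3b^2-c}8\av{Y^3W}\Bigr).
\end{multline*}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:K2}]
{\bf Step 1.} {\it Formula and signs.}
Lemmas~\ref{lem:2} and~\ref{lem:3} give $\lambda_2=C_1c+C_2b-C_3b^2$, which is \eqref{eq:K2} in scaled units. By Lemmas~\ref{lem:1} and~\ref{lem:2}, $C_1,C_2>0$. The functions $Y^2$, $YW$ and $p_0$ are increasing. Chebyshev's inequality for the probability measure $2r\,dr$ therefore gives
\begin{equation}\label{eq:cheb}
\av{YWp_0}\geq0,\qquad \av{Y^2}N\leq\tfrac12\av{Y^3W}.
\end{equation}
Hence $C_3>C_1$.

{\bf Step 2.} {\it The limit $Z\to\infty$.}
By \eqref{eq:crit}, $s$ and $\ell$ tend to $j^2$, and $\lambda=\ell/z\to\infty$. Both $W/\lambda$ and $Y$ converge to $J_1(jr)/J_1(j)$. The functions $p_0,p_2$ converge too, because $j^2$ is not a Neumann eigenvalue in the modes $0$ and $2$. In the rest of the proof $Y,p_0,p_2$ denote the limits. Since $N$ is of order $\lambda$, while $M$ and $\lambda/z$ are of order $\lambda^2$, the coefficient $C_2$ stays bounded and $C_1$ is of order $\lambda$. Thus $C_2/C_1\to0$ and
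\begin{equation}\label{eq:rho}
\frac{C_3}{C_1}\to\varrho=3+\frac{8\av{Y^2(p_0+\frac12p_2)}-4\av{Y^2}^2}{\av{Y^4}}.
\end{equation}

{\bf Step 3.} {\it The lower bound.}
Testing $-\Delta_1Y=j^2Y$ with $Y^3$ gives $\av{3Y^2Y'^2+Y^4/r^2}=j^2\av{Y^4}$. So the quadratic form of the positive operator $-\Delta_2-j^2$ at $Y^2$ is at most $3j^2\av{Y^4}$. The Cauchy--Schwarz inequality for this form yields
\[
\av{Y^2p_2}=\frac{j^2}4\av{Y^2(-\Delta_2-j^2)^{-1}Y^2}\geq\frac1{12}\av{Y^4}.
\]
With \eqref{eq:cheb} we obtain $\varrho\geq3+\frac13-2=\frac43$.

{\bf Step 4.} {\it The upper bound.}
The function $g=p_0+\frac12p_2+\frac18Y^2-\frac12\av{Y^2}$ is strictly increasing, and $(\varrho-2)\av{Y^4}=8\av{Y^2g}$. Consider
\[
w=-vY\cos\theta+v^2\bigl(p_0+p_2\cos2\theta-\tfrac12\av{Y^2}\bigr).
\]
It satisfies $\Delta w+j^2(e^w-1)=O(v^3)$ in $B$ and $w_r=0$ on $\p B$. The vector field $\Xi=(1-x^2+y^2,-2xy)$ is conformal and tangent to $\p B$, so $\int_B\Delta w\;\Xi\cdot\nabla w=0$. We multiply the equation by $\Xi\cdot\nabla w$ and use $\dv\Xi=-4x$. This gives
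\[
\int_Bx\,(e^w-1-w)=O(v^4).
\]
The coefficient of $v^3$ on the left is $-\pi\av{rYg}$, so $\av{rYg}=0$. Hence $g$ has a zero $r_0\in(0,1)$. Since $Y/r$ is strictly decreasing,
\[
\av{Y^2g}=\Bigl\langle\Bigl(\frac Yr-\frac{Y(r_0)}{r_0}\Bigr)rYg\Bigr\rangle<0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vdW}]
Here $D_0h'(n)=n^{-1}(1-qn)^{-2}-e_Am_0$. Hence $b=b_0/D_0$ and $c=c_0/D_0$, where $b_0,c_0>0$ do not depend on $e_A$. So $K_2$ has the sign of $(C_1c_0+C_2b_0)D_0-C_3b_0^2$. As $D_0=(1-q)^{-2}-e_Am_0$, this is the sign of $e_A^*-e_A$.

Put $\tilde\varrho=C_3/(C_1+C_2b_0/c_0)$. Using $1-\frac{27}4q(1-q)^2=(1-3q)^2(1-\frac34q)$, we find that $0<e_A^*<e_A^{\rm crit}$ is equivalent to
\[
2\bigl(1-\tfrac34q\bigr)(1-4q+6q^2)<\tilde\varrho<\frac{2(1-4q+6q^2)}{(1-3q)^2}.
\]
As $q\to\frac13$, the three members tend to $\frac12$, $C_3/C_1>1$ and $\infty$. This proves (i). For $\frac1{10}\leq q<\frac13$, the left member is at most $1.221$ and the right member exceeds $2$. As $Z\to\infty$ we have $\tilde\varrho\to\varrho\in[\frac43,2)$. This proves (ii).
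\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lin}]
Now $b=1$ and $c=2$. As $Z\to\infty$, $\lambda_2/C_1\to2-\varrho>0$. As $P\to P_{\max}$, the numbers $z$ and $\tau$ have finite positive limits and $\Lambda\to0$. The coefficient of $1/\Lambda$ in $\lambda_2$ is $2p_0(1)\bigl(M/(\lambda N)-1\bigr)$. It depends continuously on $z$ and is negative, because $W<\lambda Y$. Hence $\lambda_2\to-\infty$.
\end{proof}

\section{Proof of Proposition \ref{prop:ex}: Existence and bifurcation of traveling waves}\label{sec:ex}

For $k\geq1$ let $\alpha_{kl}$ and $e_{kl}$ be the Neumann eigenvalues and eigenfunctions of $-\Delta_k$, with $\av{e_{kl}^2}=1$. Let $s<j^2$. The solution of $\Delta_kw+sw=0$ with $w'(1)=1$ satisfies
\[
\sum_l\frac{e_{kl}(1)^2}{\alpha_{kl}-s}=w(1)=\frac{y_k(s)}{ky_k(s)-s},
\]
where we used $tJ_k'(t)=kJ_k(t)-tJ_{k+1}(t)$. Subtracting the value at $s=0$ and dividing by $s$ gives
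\begin{equation}\label{eq:sum}
\sum_l\frac{k\,e_{kl}(1)^2}{\alpha_{kl}(\alpha_{kl}-s)}=\frac1{ky_k(s)-s}.
\end{equation}
By continuity this also holds at $s=0$.

\begin{proof}[Proof of Proposition~\ref{prop:ex}]
{\bf Step 1.} {\it Reduction to a scalar equation.}
We pull \eqref{eq:tw1}--\eqref{eq:tw2} back to $B$ by a Hanzawa transform and take $u$ and $\rho$ even and of class $C^{2,1/2}$. For the moment we omit the $\cos\theta$ component of \eqref{eq:tw2}. Since $G\in C^5$, the remaining equations define a $C^4$ map. Its derivative in $(u,\beta,\rho)$ at the bifurcation point is
\[
\Bigl(\Delta u+su-z\beta,\quad u_r|_{\p B},\quad \int_Bu+\int_{\p B}\rho,\quad (u+\beta+\lambda\mathcal B\rho)|_{\p B}\Bigr),
\]
with the first mode removed from the last entry. By Schauder theory this operator is Fredholm of index zero.

Consider an element of its kernel. Since $s<j^2$, the function $u$ is constant, and then so is $\rho$. The first and third entries give $u+\beta=\lambda u$ and $u=-2\rho$. The last one gives $\lambda\Lambda\rho=0$. So the kernel is trivial. The implicit function theorem yields a locally unique solution $(u,\beta,\rho)$, of class $C^4$ in $(v,\lambda)$, which vanishes for $v=0$.

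{\bf Step 2.} {\it Transversality.}
The omitted equation has the form $\Psi(v,\lambda)=0$. The reflection $x\mapsto-x$ shows that $\Psi$ is odd in $v$. At $v=0$ we have $\p_v\rho=0$, $\p_v\beta=0$ and $\p_vu=-Y\cos\theta$, where $Y$ solves the first problem in \eqref{eq:profiles} with $s=z(\lambda-1)$. Since $\av{re_{1l}}=e_{1l}(1)/\alpha_{1l}$, formula \eqref{eq:sum} gives
\begin{equation}\label{eq:Psi}
\p_v\Psi(0,\lambda)=1-Y(1)=1-\frac z{y_1(s)-s}.
\end{equation}
This vanishes at $\lambda_0$. Its derivative there is nonzero, because $y_1'<0$. We conclude by applying the implicit function theorem to the $C^3$ function $\Psi/v$.
\end{proof}

\section{Change of coordinates to fixed boundary}\label{sec:fixed}

From now on $D$ is smooth.

\subsection{Reformulation of the problem on the unit disk}

A domain close to a unit disk is the image of $B$ under a conformal map $f$, close to a translation, with $f'(0)>0$ and $f''(0)=0$. The implicit function theorem on the M\"obius group shows that this normalization can be achieved and is locally unique. Put $g=\log f'$ and $\eta=\re g$. We identify the harmonic function $\eta$ with its trace. This trace has no first Fourier mode, and it determines the domain up to translation. Let $|\p|$ be the Fourier multiplier $|k|$ on $\p B$. Then
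\[
H=e^{-\eta}(1+|\p|\eta),\qquad |\Omega|=\int_Be^{2\eta}.
\]
We pull $n$ and $\psi$ back by $f$. The stress solves $\Delta\psi=ze^{2\eta}(\psi-n)$ with the Dirichlet data in \eqref{eq:scaled}.

Let $S$ be holomorphic in $B$, with $S(0)\in\R$ and $\re S=\lambda e^{-2\eta}\psi_r$ on $\p B$. The kinematic condition and the normalization amount to $\p_tf=f'\mathsf v$, where
\[
\mathsf v(\zeta)=\zeta S(\zeta)+\omega-\bar\omega\zeta^2,\qquad \bar\omega-\tfrac12g''(0)\omega=S'(0).
\]
For small $\eta$ the second equation determines $\omega\in\mathbb C$; it expresses $\p_tg'(0)=0$. Thus \eqref{eq:scaled} becomes
\begin{equation}\label{eq:conf}
\p_tn=\mathsf v\cdot\nabla n+e^{-2\eta}\dv\bigl(d(n)\nabla n-\lambda n\nabla\psi\bigr),\qquad \p_t\eta=\re(\mathsf v'+g'\mathsf v),
\end{equation}
with $n_r=0$ on $\p B$. The center $f(0)$ moves with velocity $f'(0)\omega$.

Write $n=\bar n+\xi$ with $\int_B\xi=0$. The conserved mass $\int_Bne^{2\eta}=\pi$ determines the constant $\bar n$ in terms of $U=(\xi,\eta)$. Subtracting the mean from the first equation in \eqref{eq:conf}, we obtain an equivalent equation
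\begin{equation}\label{eq:F}
\p_tU=F(U).
\end{equation}
It commutes with reflections and with the rotations $\mathcal R_\vartheta$. Its equilibria are the traveling waves, and $U=0$ is the resting state.

\subsection{Functional analytic setup}

Let
\[
X_0=H^1(B)\times H^{1/2}(\p B),\quad X=H^2_N(B)\times H^2(\p B),\quad X_1=H^3_N(B)\times H^{7/2}(\p B).
\]
In each space $\xi$ has mean zero and $\eta$ has no first mode. The index $N$ denotes the Neumann condition. Then $X=(X_0,X_1)_{1/2,2}$. We write $\|\cdot\|_i$ for the norm of $X_i$. Let $\mathcal O\subset X$ be the open set where $\|\eta\|_{H^2}$ is smaller than a small universal constant and $n$ takes values in the interval on which $d$ is smooth and positive.

\begin{lemma}[Quasilinear structure]\label{lem:ql}
We have $F(U)=\mathcal A(U)U+\mathcal G(U)$ with smooth maps $\mathcal A\colon\mathcal O\to\mathcal L(X_1,X_0)$ and $\mathcal G\colon\mathcal O\to X_0$. They are analytic if $d$ is. For $U\in\mathcal O\cap X_1$, the operators $\mathcal A(U)$ and $F'(U)$ generate analytic semigroups on $X_0$ and have compact resolvent.
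\end{lemma}

\begin{proof}
Each term of $(1-\p_\theta^2)H$ contains at most one derivative of $\eta$ of order two or three. Its other factors lie in the algebra $H^1(\p B)$, which multiplies $H^{1/2}(\p B)$. Regarding these factors as coefficients and inverting $1-\p_\theta^2$, we write $H$ as an affine map $H^{7/2}\to H^{5/2}$ applied to $\eta$. This map depends analytically on $\eta\in H^2$. The same structure passes in turn to $\psi\in H^3(B)$, to $\mathsf v\in H^2(B)$, and to $\p_t\eta\in H^{1/2}(\p B)$. In the equation for $n$ we use that $H^2(B)$ multiplies $H^1(B)$, and we regard one factor of $|\nabla n|^2$ as a coefficient.

Up to compact operators from $X_1$ to $X_0$, both $\mathcal A(U)$ and $F'(U)$ are the diagonal operator with entries $d(n)e^{-2\eta}\Delta$ and $-\lambda\tau e^{-3\eta}|\p|^3$, followed by the projection onto $X_0$. The first entry is self-adjoint in a weighted $L^2$ space, with form domain $H^1$. The second is $\lambda\tau$ times a small perturbation of $-|\p|^3$. So both generate analytic semigroups, and compact perturbations preserve this property. Finally, $X_1$ embeds compactly in $X_0$.
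\end{proof}

In Hilbert spaces, generators of analytic semigroups have maximal $L^2$-regularity, and this holds on the half-line if the semigroup decays exponentially \cite{dS}. We may therefore use the following facts from \cite[Chapter~5]{PS} at an equilibrium $U_*$. For data in a small ball of $X$ around $U_*$, equation \eqref{eq:F} has a unique solution in $H^1(0,T;X_0)\cap L^2(0,T;X_1)\subset C([0,T];X)$. The solution continues as long as it stays in that ball. The equilibrium is exponentially stable in $X$ if all eigenvalues of $F'(U_*)$ have negative real part, and it is unstable in $X$ if one has positive real part.

Traveling waves have a neutral rotation mode and may have a second critical mode. The following criterion covers both situations. It is proved in Appendix~\ref{app:crit}.

\begin{lemma}[Stability criterion]\label{lem:crit}
Let $U_*\in\mathcal O\cap X_1$ be an even nonradial equilibrium and $L=F'(U_*)$. Let $\Pi$ be the spectral projection of $L$ for a finite, conjugation-invariant set of eigenvalues containing all those with nonnegative real part. Assume that the odd part of $\ran\Pi$ is one-dimensional.
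\begin{enumerate}
\item[(a)] If the even part of $\ran\Pi$ is trivial, then $U_*$ is stable.
\item[(b)] Let the even part be one-dimensional. Suppose that a smooth curve of even states $U(a)\in X_1$ with $U(a_*)=U_*$ satisfies $F(U(a))=\Phi(a)e$ for a fixed even $e\in X_0$. Suppose also that $\Pi e$ is a positive multiple of $\Pi U'(a_*)\neq0$, and that the scalar function $\Phi$ vanishes to finite order at $a_*$. Then $U_*$ is stable if $\Phi$ changes sign from positive to negative at $a_*$, and unstable otherwise.
\end{enumerate}
\end{lemma}

\section{Proof of Theorem \ref{th:stab}: Nonlinear stability}

\begin{lemma}[Spectrum of the resting state]\label{lem:spec}
For $\lambda<\lambda_0$, all eigenvalues of $F'(0)$ have negative real part. For $\lambda=\lambda_0$ the same holds except for a semisimple double eigenvalue $0$, whose eigenvectors are $e=(-Y\cos\theta,0)$ and its rotations, up to scalar factors. For $\lambda>\lambda_0$ there is a positive eigenvalue.
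\end{lemma}

\begin{proof}
Put $\eta=(1+|\p|)\rho$ and let $\bar\rho$ be the mean of $\rho$. In the linearized problem
\begin{equation}\label{eq:linpsi}
\psi=z^{-1}\Delta\psi+\xi-2\bar\rho\ \text{ in }B,\qquad \psi=-\mathcal B\rho\ \text{ on }\p B .
\end{equation}
Let $\chi$ satisfy $\chi_r=0$ on $\p B$, with $\Delta\chi$ equal to $\Delta\psi$ minus its mean. The eigenvalue problem consists of $\mu\xi=\Delta\xi-\lambda\Delta\chi$ and, in the modes $k\ne1$, of $\mu\rho=\lambda\psi_r$. The Fourier modes decouple.

{\bf Step 1.} {\it The mode $k=1$.}
Here $\rho=0$, and the operator is $\Delta+\ell T$. Here $T=1-z(z-\Delta_D)^{-1}$, and $\Delta_D$ is the Dirichlet Laplacian. As in \cite{RB}, this operator is self-adjoint in $L^2$. Since $T$ is positive definite, the top eigenvalue increases strictly with $\lambda$. It is negative at $\lambda=0$.

A null vector with angular factor $\cos\theta$ satisfies $\xi=\lambda\psi-vx$ for some $v$. Hence $\Delta\xi+s\xi=zvx$ in $B$ and $\xi=-vx$ on $\p B$. For $\lambda\leq\lambda_0$, formula \eqref{eq:Psi} shows that a nonzero solution exists exactly when $\lambda=\lambda_0$, and that it is a multiple of $Y\cos\theta$. This proves all claims about the mode $1$.

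{\bf Step 2.} {\it An identity for $k\neq1$.}
Let $\lambda\leq\lambda_0$ and $\re\mu\geq0$. Let $\alpha_l>0$ be the Neumann eigenvalues of $B$, and let $t_l$ be the coefficients of $\Delta\chi$ in the orthonormal eigenfunctions. The coefficients of $\xi$ are then $-\lambda t_l/(\mu+\alpha_l)$. We multiply \eqref{eq:linpsi} by the complex conjugate of $\Delta\psi$ and integrate:
\[
\int_B\Bigl(|\nabla\psi|^2+\frac{|\Delta\psi|^2}z\Bigr)-\lambda\sum_l\frac{|t_l|^2}{\mu+\alpha_l}+\frac{\bar\mu\Lambda_k}\lambda\int_{\p B}|\rho|^2=0 .
\]
Here $\Lambda_0=\Lambda$ and $\Lambda_k=\tau(k^2-1)$ for $k\geq2$. Since $\re(\mu+\alpha_l)^{-1}\leq\alpha_l^{-1}$, the real part gives
\[
Q:=\int_B\bigl(z|\nabla\psi|^2+|\Delta\psi|^2-\ell_0|\nabla\chi|^2\bigr)\leq0 .
\]
We show below that $Q>0$ unless $\psi$ is constant. For constant $\psi$ we get $\xi=0$, and then \eqref{eq:linpsi} gives $\rho=0$ because $\Lambda_k>0$. So $\mu$ is not an eigenvalue. It suffices to treat real $\psi$. In the remaining steps $\lambda,\ell,s$ take their critical values.

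{\bf Step 3.} {\it The modes $k\geq2$.}
Write $\chi=\sum_l\chi_le_{kl}(r)\cos k\theta$ and $\psi=\chi+\beta r^k\cos k\theta$. With $\Sigma=\sum_l\chi_le_{kl}(1)$ we have
\[
\frac Q\pi=\sum_l\alpha_{kl}(\alpha_{kl}-s)\chi_l^2-zk\Sigma^2+zk(\Sigma+\beta)^2 .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:sum}, $zk\Sigma^2$ is at most $z/(ky_k-s)$ times the first sum. This factor is less than one, because $z=y_1-s$ and $ky_k>y_1$. So $Q$ is positive definite.

{\bf Step 4.} {\it The mode $k=0$.}
Write $\psi_r=w+\beta r$ with $w=\chi_r$, so that $w(1)=0$. Then
\begin{align*}
\frac Q{2\pi}&=\av{w(-\Delta_1-\ell)w}+z\av{(w+\beta r)^2}+2\beta^2\\
&=\av{w(-\Delta_1-s)w}+2z\beta\av{rw}+\Bigl(2+\frac z4\Bigr)\beta^2 .
\end{align*}
If $\lambda\geq1$, then $\ell=y_1(s)\leq4<j_{1,1}^2$, and the first line is positive definite.

Let $\lambda<1$. The Dirichlet solution of $(-\Delta_1-s)w=r$ is $(Y-r)/\ell$. So the second line is positive definite if $z^2\av{r(Y-r)}/\ell<2+z/4$. We have $(1-\lambda)(Y-r)=\lambda r-W$. By \eqref{eq:ids}, the condition therefore reads
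\[
z\lambda^2<4+8\lambda(1-\lambda).
\]
Since $Y\geq r$, we have $W\leq\lambda r$ and hence $M\leq\lambda/z$. Now \eqref{eq:ids} gives $z\lambda^2\leq1+3\lambda<4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stab}]
Part (i) follows from Lemma~\ref{lem:spec} and the principle of linearized stability.

For (ii), we solve $F(U)=\Phi e$ together with $(\xi,e)_{L^2}=a\|e\|_{L^2}^2$ for an even $U$ and a number $\Phi$. By Lemma~\ref{lem:spec} and the implicit function theorem, there are smooth solutions $U(a,\lambda)$ and $\Phi(a,\lambda)$ near $(0,\lambda_0)$, with $\p_aU(0,\lambda_0)=e$. Rotation by $\pi$ shows that $\Phi$ is odd in $a$. At $(0,\lambda_0)$ we have $\p_a\Phi=0$ and $\p_\lambda\p_a\Phi=z(Te,e)_{L^2}/\|e\|_{L^2}^2>0$. Hence
\[
\Phi(a,\lambda)=a\,\Theta(a,\lambda)\bigl(\lambda-\hat\lambda(a)\bigr)
\]
with smooth functions $\Theta>0$ and $\hat\lambda$.

The equilibrium $U(a,\hat\lambda(a))$ is an even wave. Its speed $v(a)$ is smooth, and $v'(0)=1$ by Step 1 above. By the uniqueness in Proposition~\ref{prop:ex}, $\hat\lambda(a)=\lambda(v(a))$. At this equilibrium $\p_a\Phi=-a\Theta\hat\lambda'(a)$, which for small $a>0$ has the sign of $-K'(V)$.

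For small $a$, the linearization at the wave is close in $\mathcal L(X_1,X_0)$ to the one at the bifurcation point. So it has two eigenvalues near $0$, one even and one odd, and the rest of its spectrum lies in $\re\mu<0$. For the corresponding projection $\Pi$, both $\Pi e$ and $\Pi\p_aU$ are close to $e$. Lemma~\ref{lem:crit}(b) completes the proof.
\end{proof}

All constructions in this proof depend continuously on additional parameters. Hence $V_0$ can be chosen locally uniformly in a smooth family of diffusion laws.

\section{Proof of Theorem \ref{th:bi}: Bistability}

\subsection{Bistability near a degenerate pitchfork}

\begin{proof}[Proof of Theorem~\ref{th:bi}(i)]
Take $D_0=1$ and $d(n)=\exp\bigl(t_2(n-1)^2+t_4(n-1)^4\bigr)$. Then $b=1$ and $c=2+2t_2$. Since $C_1>0$, we can fix $t_2$ so that $\lambda_2=0$.

The parameter $t_4$ first enters the Taylor series of $G$ through $G^{(5)}(0)=-24t_4+\text{const}$. So it does not affect the expansion of the wave up to order four. Let $\lambda_4$ be the coefficient of $v^4$ in $\lambda(v)$. At order five, $t_4$ and $\lambda_4$ occur only in \eqref{eq:tw1}, through the terms $-z\lambda_4u_1+\frac15\ell t_4u_1^5$. Testing the $\cos\theta$ mode with $W$, as in Lemma~\ref{lem:3}, gives
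\[
zN\lambda_4=\tfrac18\ell\av{Y^5W}\,t_4+\text{const}.
\]
We fix $t_4$ so that $\lambda_4>0$.

Now replace $t_2$ by $t_2-\delta$ with small $\delta>0$. Then
\[
\lambda(v)=\lambda_0-2C_1\delta v^2+(\lambda_4+O(\delta))v^4+O(v^6),
\]
and this expansion can be differentiated in $v$. For $v^2$ near $3C_1\delta/(2\lambda_4)$ and $v>0$, we get $\lambda(v)<\lambda_0$ and $\lambda'(v)>0$. By Theorem~\ref{th:stab}, both the resting state and the wave are stable.
\end{proof}

\subsection{A variational problem on the disk}

Assume the hypotheses of Theorem~\ref{th:bi}(ii). Then $G$ is an analytic increasing bijection from $\R$ onto $(0,m_\infty/m_0)$. The function $\Gamma(t)=\int_0^t(G-1)$ is strictly convex, coercive and Lipschitz. Consider
\[
\mathcal J_\ell(u)=\frac1{2\ell}\int_B|\nabla u|^2-\min_{\beta\in\R}\int_B\Gamma(u+\beta).
\]
This functional vanishes on constants. It is coercive and weakly lower semicontinuous on $H^1(B)/\R$, so it has minimizers. We normalize them by $\int_BG(u)=\pi$, which means that the inner minimum is attained at $\beta=0$. They solve
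\begin{equation}\label{eq:EL}
-\Delta u=\ell\,(G(u)-1)\ \text{ in }B,\qquad u_r=0\ \text{ on }\p B .
\end{equation}
The right-hand side is bounded, and $u$ vanishes somewhere. By elliptic regularity, the normalized minimizers form a compact subset of $C^2(\overline B)$ and are analytic up to the boundary.

Let $\ell_*=\inf\{\ell>0:\min\mathcal J_\ell<0\}$. Since $\mathcal J_\ell$ is nonincreasing in $\ell$, minimizers are nonconstant for all $\ell>\ell_*$. With the limit profiles of Section~\ref{sec:K2}, Taylor expansion and \eqref{eq:profiles} give
\begin{multline*}
\mathcal J_{j^2}\bigl(vY\cos\theta+v^2b(p_0+p_2\cos2\theta)\bigr)\\
=-\frac{\pi v^4}4\Bigl(b^2\av{Y^2(p_0+\tfrac12p_2)}-\frac{b^2}2\av{Y^2}^2+\frac{3b^2-c}8\av{Y^4}\Bigr)+o(v^4).
\end{multline*}
By \eqref{eq:rho}, the coefficient of $v^4$ is $\frac\pi{32}\av{Y^4}(c-\varrho b^2)<0$. Hence $\ell_*<j^2$.

The next lemma uses arguments familiar from the study of stable patterns. The identity in Step 2 goes back to Casten and Holland \cite{CH} and Matano \cite{Mat}. Nodal lines were used for solutions of Morse index one in a disk by Miyamoto \cite{Miy}.

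\begin{lemma}[Minimizers]\label{lem:min}
For $\ell>\ell_*$ there is an even normalized minimizer $u$ with the following properties.
\begin{enumerate}
\item[(a)] Every normalized minimizer $\tilde u$ satisfies $\tilde u(1,0)\leq u(1,0)$.
\item[(b)] $\int_{\p B}u\cos\theta>0$.
\item[(c)] The odd Neumann solutions of $-\Delta\varphi=\ell G'(u)\varphi$ are the multiples of $u_\theta\not\equiv0$.
\item[(d)] Every nonzero even Neumann solution satisfies $\varphi(1,0)\neq0$. In particular, the even solutions form a space of dimension at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Step 1.} {\it Symmetry.}
Choose a normalized minimizer for which $\max_{\p B}u$ is largest. Circular symmetrization preserves the distribution of $u$ on each circle and does not increase the Dirichlet integral \cite{Kaw}. So we may assume that $u$ is even and $u_\theta\leq0$ for $y>0$. This gives (a). The second variation shows that
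\begin{equation}\label{eq:2var}
\mathcal Q(\chi):=\int_B\bigl(|\nabla\chi|^2-\ell G'(u)\chi^2\bigr)\geq0\qquad\text{whenever }\int_BG'(u)\chi=0 .
\end{equation}
The functions $u_x,u_y,u_\theta$ solve $-\Delta\varphi=\ell G'(u)\varphi$ in $B$.

Suppose that $u$ is radial. Then $u_x$ vanishes on $\p B$, satisfies the constraint in \eqref{eq:2var}, and has $\mathcal Q(u_x)=0$. As a constrained minimizer of $\mathcal Q$, it also satisfies the Neumann condition. Thus $u_r(1)=u_{rr}(1)=0$, and ODE uniqueness gives $u_r\equiv0$. This is impossible, so $u_\theta\not\equiv0$.

By the strong maximum principle and Hopf's lemma, $u_\theta<0$ on $\overline B\cap\{y>0\}$. This gives (b). It also shows that $u_\theta$ is the principal eigenfunction in the odd class, which gives (c).

{\bf Step 2.} {\it Positivity of $u_x$.}
On $\p B$ we have $u_x=-u_\theta\sin\theta\geq0$. So $u_x^-\in H^1_0(B)$ and $\mathcal Q(u_x^-)=0$. Next,
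\[
\mathcal Q(u_x)+\mathcal Q(u_y)=\frac12\int_{\p B}\p_r|\nabla u|^2=-\int_{\p B}u_\theta^2<0 .
\]
Since $u_y$ is odd, $\mathcal Q(u_y)\geq0$. Hence $\mathcal Q(u_x^+)=\mathcal Q(u_x)<0$. If $u_x^-\neq0$, some combination $u_x^+-tu_x^-$ would violate \eqref{eq:2var}. Therefore $u_x\geq0$, and so $u_x>0$ in $B$.

For $\chi\in C_c^\infty(B)$ we now have $\mathcal Q(\chi)=\int_Bu_x^2|\nabla(\chi/u_x)|^2$. Thus $\mathcal Q\geq0$ on $H_0^1(B)$.

{\bf Step 3.} {\it Even solutions.}
Let $\varphi\neq0$ be an even Neumann solution with $\varphi(1,0)=0$. By \eqref{eq:2var}, $\ell$ is the second Neumann eigenvalue for the weight $G'(u)$. By Courant's theorem, the sets $\{\varphi>0\}$ and $\{\varphi<0\}$ in $B$ are nonempty and connected.

The lowest-order Taylor polynomial of $\varphi$ at $(1,0)$ is harmonic and even, and its $x$-derivative vanishes on $x=1$. After scaling $\varphi$, it equals $\re(1-x+iy)^k$ with $k\geq2$. So $\varphi>0$ on the $x$-axis just to the left of $(1,0)$. Also $\varphi<0$ on a short segment in the upper half disk that leaves $(1,0)$ at the angle $3\pi/(4k)<\pi/2$ to the inner normal.

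Continue this segment by a path in $\{\varphi<0\}$ up to its first point on the $x$-axis. This is possible because that set is connected and symmetric. The path and its mirror image form a closed curve in $\{\varphi<0\}\cup\{(1,0)\}$. This curve winds once around the points of the axis just to the left of $(1,0)$, and hence around all of $\{\varphi>0\}$. So the closure of $\{\varphi>0\}$ meets $\p B$ only at $(1,0)$.

It follows that $\varphi^+\in H_0^1(B)$ and $\mathcal Q(\varphi^+)=0$. By Step 2, $\varphi^+$ minimizes $\mathcal Q$ on $H^1_0(B)$ and so solves the equation. The strong maximum principle gives $\varphi^+>0$ in $B$, a contradiction.
\end{proof}

For densities $n$ with mean one, let $\chi_n$ be the mean-zero Neumann solution of $-\Delta\chi_n=\ell(n-1)$. Put
\[
\mathcal E(n)=\int_B\Bigl(\int_1^nh\Bigr)-\frac1{2\ell}\int_B|\nabla\chi_n|^2,\qquad F_\infty(n)=\dv\bigl(n\nabla(h(n)-\chi_n)\bigr).
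\]
Then $F_\infty$ is minus the gradient of $\mathcal E$ for the scalar product $(\xi,\xi')_n=\int_B\xi\,\mathcal M_n^{-1}\xi'$, where $\mathcal M_n=-\dv(n\nabla\,\cdot\,)$ with the Neumann condition. Young's inequality $\int_1^nh+\Gamma(t)\geq(n-1)t$ gives
\begin{equation}\label{eq:dual}
\mathcal E(n)\geq\mathcal J_\ell(\chi_n),\qquad\text{with equality if }F_\infty(n)=0 .
\end{equation}
Hence $n_*=G(u)$, with $u$ from Lemma~\ref{lem:min}, minimizes $\mathcal E$. The operator $L_\infty=F_\infty'(n_*)$ is therefore symmetric and nonpositive for $(\cdot,\cdot)_{n_*}$. Its eigenvalues are real, nonpositive and semisimple. Its kernel consists of the functions $G'(u)\varphi$, where $\varphi$ is a Neumann solution of $-\Delta\varphi=\ell G'(u)\varphi$.

\subsection{Stable traveling waves for large $Z$}

\begin{proof}[Proof of Theorem~\ref{th:bi}(ii)]
Fix $\ell_1>\ell_*$, with the corresponding $u$ and $n_*$. We use the parameters $\ell$ and $\eps=1/\lambda=z/\ell$. We construct a stable wave for all $(\ell,\eps)$ near $(\ell_1,0)$ with $\eps>0$.

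{\bf Step 1.} {\it Rescaling.}
Write $\eta=\eta_0+\eps\hat\eta$, where $\eta_0$ is constant and $\hat\eta$ contains the modes $k\geq2$. We split $F$ into three components in the same way. Put
\[
\hat U=(\xi,\eta_0,\hat\eta),\qquad E_\eps=\operatorname{diag}(1,1,\eps),\qquad \hat F(\hat U)=F(E_\eps\hat U).
\]
Let $\psi_b$ and $\bar H$ be the means of $\psi$ and $H$ over $\p B$, and write $\psi=\psi_b+\eps\phi$. Then
\[
\Delta\phi=\ell e^{2\eta}(\psi_b-n+\eps\phi)\ \text{ in }B,\qquad \phi=-\tau\,\frac{H-\bar H}\eps\ \text{ on }\p B .
\]
The stress enters \eqref{eq:conf} only through $\lambda\nabla\psi=\nabla\phi$. Hence $\hat F$, as a map from $X_1$ to $X_0$, is analytic in $(\hat U,\ell,\eps)$ up to and including $\eps=0$.

At $\eps=0$ we have $\bar n=e^{-2\eta_0}$, and $\phi=-\tau e^{-\eta_0}(|\p|-1)\hat\eta$ on $\p B$. This gives
\begin{align*}
\hat F_2&=\frac\ell2\bigl(1-\kappa(e^{2\eta_0}-1)-\tau(e^{-\eta_0}-1)-e^{-2\eta_0}\bigr)=-\frac{\ell\Lambda}2\eta_0+O(\eta_0^2),\\
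\hat F_3&=-\tau e^{-3\eta_0}|\p|(|\p|^2-1)\hat\eta+\mathcal K\xi,
\end{align*}
where $\mathcal K\colon H^1(B)\to H^{1/2}(\p B)$ is bounded and linear. For small $\eta_0$, the equations $\hat F_2=\hat F_3=0$ force $\eta_0=0$ and determine $\hat\eta$ linearly from $\xi$. They say that $\phi_r=\omega\cdot\nu$ on $\p B$. Then $\mathsf v=\omega$, and $\phi-\omega\cdot(x,y)$ equals $\chi_n$ up to a constant. Since $\phi$ has no first mode on $\p B$, we obtain
\begin{equation}\label{eq:red}
\hat F_1=F_\infty(n),\qquad \omega=-\frac1\pi\int_{\p B}\chi_n\,\nu .
\end{equation}
Thus $n_*$ defines an even zero $\hat U_*$ of $\hat F$ at $(\ell_1,0)$. By Lemma~\ref{lem:min}(b), its velocity $\omega$ is not zero.

Let $\hat L_0=\hat F'(\hat U_*)$ and $\re\mu>-\ell_1\Lambda/2$. In the system $(\mu E_0-\hat L_0)\hat U=(g_1,g_2,g_3)$, the last two rows can be solved for $\eta_0$ and $\hat\eta$. What remains is
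\begin{equation}\label{eq:schur}
(\mu-L_\infty)\xi=g_1+\mathcal S(\mu)(g_2,g_3),
\end{equation}
where $\mathcal S(\mu)$ is a bounded linear operator, holomorphic in $\mu$.

{\bf Step 2.} {\it Equilibria for $\eps>0$.}
If $\ker L_\infty$ contains no nonzero even function, then $\hat L_0$ is invertible in the even class. The implicit function theorem gives even equilibria near $\hat U_*$.

Otherwise, let $\xi_*=G'(u)\varphi$ span the even kernel and put $e=(\xi_*,0,0)$. By \eqref{eq:schur} and semisimplicity, $e\notin\ran\hat L_0$. So the equations
\[
\hat F(\hat U)=\Phi e,\qquad (\xi-(n_*-1),\xi_*)_{L^2}=a\|\xi_*\|^2_{L^2}
\]
have an even solution $\hat U(a,\ell,\eps)$, $\Phi(a,\ell,\eps)$, analytic near $(0,\ell_1,0)$. At $(\ell,\eps)=(\ell_1,0)$, \eqref{eq:red} gives $F_\infty(n(a))=\Phi\xi_*$, and $n'(0)=\xi_*$. Hence
\begin{equation}\label{eq:dE}
\frac d{da}\mathcal E(n(a))=-\Phi(a,\ell_1,0)\,\bigl(\xi_*,n'(a)\bigr)_{n(a)} .
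\end{equation}
The last factor is positive for small $a$.

Suppose that $\Phi(\cdot,\ell_1,0)\equiv0$. By \eqref{eq:dE} and \eqref{eq:dual}, every $h(n(a))$ is then a normalized minimizer of $\mathcal J_{\ell_1}$. The derivative of $h(n(a))(1,0)$ at $a=0$ is $\varphi(1,0)$. This is not zero by Lemma~\ref{lem:min}(d), which contradicts Lemma~\ref{lem:min}(a).

So $a=0$ is an isolated zero of $\Phi(\cdot,\ell_1,0)$. As $n_*$ minimizes $\mathcal E$, \eqref{eq:dE} shows that $\Phi$ changes sign from positive to negative there. For nearby $(\ell,\eps)$, the analytic function $\Phi(\cdot,\ell,\eps)$ therefore has a zero $a_*$ of finite order with the same sign change. We can choose it so that $a_*\to0$ as $(\ell,\eps)\to(\ell_1,0)$.

In both cases we have even zeros of $\hat F$ that tend to $\hat U_*$ in $X_1$. They correspond to traveling waves whose speed is bounded away from zero.

{\bf Step 3.} {\it The spectrum.}
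Let $\hat L$ be the derivative of $\hat F$ at such a zero. Then $\hat L\to\hat L_0$ in $\mathcal L(X_1,X_0)$. The linearization $L$ of \eqref{eq:F} at the wave satisfies
\[
(\mu-L)^{-1}=E_\eps(\mu E_\eps-\hat L)^{-1}.
\]
We first exclude large eigenvalues. Let $\mu E_\eps\hat U=\hat L\hat U$ with $\re\mu\geq0$ and $|\mu|\geq1$. Since $|\eps\mu+\tau k(k^2-1)|\geq\tau k(k^2-1)$, the third row gives
\[
\|\hat\eta\|_{H^{7/2}}\leq C(\|\xi\|_{H^1}+|\eta_0|)+o(1)\|\hat U\|_1 .
\]
The first two rows and the resolvent estimate for $d(n_*)\Delta$ give
\[
|\mu|(\|\xi\|_{H^1}+|\eta_0|)+\|\xi\|_{H^3}\leq C(\|\xi\|_{H^2}+|\eta_0|+\|\hat\eta\|_{H^{7/2}})+o(1)\|\hat U\|_1 .
\]
The constants and the $o(1)$ terms are uniform in $\mu$. Interpolating the $H^2$ norm, we find that $\hat U=0$ if $|\mu|\geq r_2$, where $r_2$ does not depend on $(\ell,\eps)$.

Next choose $0<r_1<\ell_1\Lambda/2$ so that $0$ is the only eigenvalue of $L_\infty$ in $|\mu|\leq r_1$. By \eqref{eq:schur}, $\mu E_0-\hat L_0$ is invertible on the compact set
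\[
\{|\mu|=r_1\}\cup\{\re\mu\geq0,\ r_1\leq|\mu|\leq r_2\}.
\]
So is $\mu E_\eps-\hat L$ for $(\ell,\eps)$ near $(\ell_1,0)$, and the inverses converge uniformly. Thus all eigenvalues of $L$ with $\re\mu\geq0$ lie in $|\mu|<r_1$. The spectral projection for this disk satisfies
\[
\Pi=\frac1{2\pi i}\oint_{|\mu|=r_1}E_\eps(\mu E_\eps-\hat L)^{-1}d\mu\ \longrightarrow\ \Pi_0=\frac1{2\pi i}\oint_{|\mu|=r_1}E_0(\mu E_0-\hat L_0)^{-1}d\mu
\]
in operator norm. By \eqref{eq:schur} and semisimplicity, $\Pi_0$ is a projection onto $\ker L_\infty\times\{0\}\times\{0\}$. So the even and odd parts of $\ran\Pi$ have the same dimensions as those of $\ker L_\infty$.

{\bf Step 4.} {\it Conclusion.}
By Lemma~\ref{lem:min}(c), the odd part of $\ran\Pi$ is one-dimensional. In the first case of Step 2, Lemma~\ref{lem:crit}(a) shows that the wave is stable. In the second case we apply Lemma~\ref{lem:crit}(b) to the curve $U(a)=E_\eps\hat U(a,\ell,\eps)$. Its hypothesis holds because $\Pi e$ and $\Pi U'(a_*)$ both tend to $e$. Again the wave is stable.

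Finitely many neighborhoods of points $\ell_1$ cover $I$, and $\eps=R_0^2/(Z\ell)$. This gives $Z_I$ and $V_I$.

Finally, $K/K_0=\ell/\ell_0$, and $\ell_0\to j^2$ as $Z\to\infty$. Choose $\delta_0>0$ with $(1-2\delta_0)j^2>\ell_*$, and take $I=[(1-2\delta_0)j^2,2j^2]$. Together with Theorem~\ref{th:stab}(i), this gives bistability for $(1-\delta_0)K_0\leq K<K_0$ and large $Z$. For the law \eqref{eq:vdW}, the condition $c<\varrho b^2$ is equivalent to $e_A>e_A^\infty$.
\end{proof}

\appendix

\section{Proof of the expansion lemmas}\label{app:exp}

Here $\lambda,\ell,s$ take their critical values.

\begin{proof}[Proof of Lemma~\ref{lem:1}]
The first-order coefficients and the value $Y(1)=1$ were found in Section~\ref{sec:ex}. The equation for $Y$ reads $-\Delta_1Y=zW$. Hence $\Delta_1W=-sW$. Testing the equation for $Y$ with $r$ gives $z\av{rW}=1$.

Multiply $r^2W''+rW'+(sr^2-1)W=0$ by $2W'$ and integrate. This gives $2sM=1+(s-1)\lambda^2$. Dividing by $\lambda-1=s/z$ proves \eqref{eq:ids} for $s\neq0$. For $s=0$ we have $z=4$, $W=r$ and $Y=(3r-r^3)/2$, and all claims are immediate.

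For $s\neq0$, the product formula for $J_1'$ gives
\[
W'(r)=\frac{J_1'(\sqrt s\,r)}{J_1'(\sqrt s)}=\prod_l\frac{\alpha_{1l}-sr^2}{\alpha_{1l}-s}>0 .
\]
This function decreases to $1$ if $s>0$ and increases to $1$ if $s<0$. In both cases $Y'=z(W'-1)/s$ is positive and strictly decreasing. Since $Y(0)=0$ and $Y(1)=1$, strict concavity gives $Y>r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:2}]
At order two, \eqref{eq:tw1}--\eqref{eq:tw2} give
\begin{gather*}
\Delta u_2+su_2=z\beta_2-\frac{\ell b}4Y^2(1+\cos2\theta)\ \text{ in }B,\qquad \int_B\Bigl(u_2+\frac b2u_1^2\Bigr)+\int_{\p B}\rho_2=0,\\
\p_ru_2=0,\qquad u_2+\beta_2=-\lambda\mathcal B\rho_2\ \text{ on }\p B .
\end{gather*}
The differential equation gives the form of $u_2$, and the mass constraint gives its mean $\bar u_2$. The mean of the differential equation then yields $\bar u_2+\beta_2=-2\lambda\rho_{20}$. The last boundary condition becomes $bp_0(1)=-\lambda\Lambda\rho_{20}$ and $bp_2(1)=-3\lambda\tau\rho_{22}$.

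Since $s<j^2$, the operator $-\Delta_k-s$ obeys the maximum principle for every real $k\geq1$, with either the Neumann or the Dirichlet condition at $r=1$. Hence $p_2>0$. The functions $p_0'$ and $p_2'$ vanish at both endpoints, and
\[
(-\Delta_1-s)p_0'=\frac\ell2YY',\qquad (-\Delta_{\sqrt5}-s)p_2'=\frac\ell2YY'+\frac8{r^3}p_2 .
\]
So both are positive. Finally $p_0(1)>0$, because $\av{p_0}=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:3}]
Let $u_{31}(r)$ be the coefficient of $\cos\theta$ in $u_3$, and put $\tilde\rho=\rho_{20}+\frac12\rho_{22}$. At order three, \eqref{eq:tw1} gives
\begin{equation}\label{eq:u31}
\Delta_1u_{31}+su_{31}=z\lambda_2Y+\ell\Bigl(bY\bigl(\bar u_2+b(p_0+\tfrac12p_2)\bigr)+\frac{3b^2-c}8Y^3\Bigr).
\end{equation}
The boundary conditions at $r=1$ are
\[
\p_ru_3+\rho_2\,\p_r^2u_1-\rho_2'\,\p_\theta u_1=0,\qquad u_3+\rho_2\cos\theta+\beta_3=-\lambda\mathcal B\rho_3 .
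\]
There $\p_r^2u_1=(\ell-1)\cos\theta$ and $\p_\theta u_1=\sin\theta$. Hence
\[
u_{31}'(1)=-(\ell-1)\tilde\rho-\rho_{22},\qquad u_{31}(1)=-\tilde\rho .
\]
We test \eqref{eq:u31} with $W$. By Lemma~\ref{lem:1}, the left-hand side becomes
\[
\lambda u_{31}'(1)-u_{31}(1)=-(z\lambda^2-\lambda-1)\tilde\rho-\lambda\rho_{22}=-2zM\rho_{20}-(zM+\lambda)\rho_{22}.
\]
Solving for $zN\lambda_2$ gives the claim.
\end{proof}

\section{Proof of the stability criterion}\label{app:crit}

Part (a) is the normally stable case of \cite{PSZ}. We prove both parts together, combining maximal regularity with the finite-length argument of \L ojasiewicz and Simon \cite{Sim}.

\begin{proof}[Proof of Lemma~\ref{lem:crit}]
We treat (b) with $a_*=0$. For (a), omit the variable $a$ and put $\Phi=0$.

{\bf Step 1.} {\it Coordinates.}
The operator $\p_\theta$ is bounded from $X$ to $X_0$. Take difference quotients in $F(\mathcal R_\vartheta U_*)=0$ and use $\|w\|_1\leq C(\|Lw\|_0+\|w\|_0)$. This shows that $\p_\theta U_*\in\ker L$. So $\Pi U'(0)$ and $\p_\theta U_*$ form a basis of $\ran\Pi$. By the implicit function theorem, a solution near the orbit of $U_*$ can be written as
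\[
\mathcal R_{\vartheta(t)}\bigl(U(a(t))+w(t)\bigr),\qquad \Pi w=0 .
\]
Consider a time interval on which $|a|+\|w\|_X\leq\delta$, where $\delta$ is small. By Lemma~\ref{lem:ql},
\[
\dot a\,U'(a)-\dot\vartheta\,\p_\theta(U(a)+w)+\dot w=\Phi(a)e+Lw+O(\delta\|w\|_1)\qquad\text{in }X_0 .
\]
Write $\Pi e=\beta\,\Pi U'(0)$ with $\beta>0$, and put $\mathcal D=(\Phi(a)^2+\|w\|_1^2)^{1/2}$. Applying $\Pi$ and using $\Pi Lw=0$, we get
\begin{equation}\label{eq:adot}
|\dot a-\beta\Phi(a)|+|\dot\vartheta|\leq C\delta\,\mathcal D .
\end{equation}
It follows that $\|\dot w-Lw\|_0\leq C(|\Phi(a)|+\delta\|w\|_1)$.

{\bf Step 2.} {\it An energy inequality.}
The semigroup of $L$ decays exponentially on $\ker\Pi$. For small $\delta$, maximal regularity gives
\[
\|w(T)\|_X^2+\int_t^T\|w\|_1^2\leq C\|w(t)\|_X^2+C\int_t^T\Phi(a)^2,
\]
with $C$ independent of $t<T$. Let $\mathcal W(a)=-\int_0^a\Phi$. By \eqref{eq:adot},
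\[
\frac d{dt}\mathcal W(a)\leq-\frac\beta2\Phi(a)^2+C\delta^2\|w\|_1^2 .
\]
We integrate this and add a small multiple of the previous estimate. For small $\delta$ we obtain
\begin{equation}\label{eq:energy}
\mathcal W(a(T))+\frac1C\Bigl(\|w(T)\|_X^2+\int_t^T\mathcal D^2\Bigr)\leq\mathcal W(a(t))+C\|w(t)\|_X^2 .
\end{equation}
We also take $\delta$ so small that $0$ is the only zero of $\Phi$ in $[-\delta,\delta]$.

{\bf Step 3.} {\it Stability.}
If $\Phi$ changes sign from positive to negative, then $\mathcal W$ has a strict minimum at $0$. By \eqref{eq:energy}, $a$ and $w$ stay small if they are small initially. So the solution is global.

Let $k$ be the order of the zero of $\Phi$ and put $p=1+1/k$; in case (a) put $p=2$. Then $\mathcal W\leq C|\Phi|^p$, and \eqref{eq:energy} gives
\[
\mathcal I(t):=\int_t^\infty\mathcal D^2\leq C\,\mathcal D(t)^p\qquad\text{for almost every }t .
\]
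Where $\mathcal I>0$, this implies $\mathcal D\leq-C\,\mathcal I'\,\mathcal I^{-1/p}$. Since $p>1$, the function $\mathcal D$ is integrable on $(0,\infty)$. By \eqref{eq:adot}, $\vartheta(t)$ converges. Using \eqref{eq:energy} along times $t$ with $\mathcal D(t)\to0$, we see that $a\to0$ and $w\to0$ in $X$.

{\bf Step 4.} {\it Instability.}
Otherwise there are arbitrarily small $a_0$ with $\mathcal W(a_0)<0$. Start the solution at $U(a_0)$, and suppose that $|a|+\|w\|_X\leq\delta$ for all times. By \eqref{eq:energy}, $\mathcal W(a(t))\leq\mathcal W(a_0)$ and $\int_0^\infty\Phi(a)^2<\infty$. The first property keeps $a(t)$ away from $0$, so $|\Phi(a(t))|$ is bounded below. This contradicts the second.
\end{proof}

\end{document}
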